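\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cR}{{\mathscr R}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\codim}{codim}

\title{The Segre zeta function, one divisor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Aluffi's theorem on the Segre zeta function of
a homogeneous ideal, over an arbitrary field. The rationality of this function,
the location of its poles, and the nonnegativity and leading term of its
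numerator all follow from one short induction, in which a subvariety of a
blow-up is cut by a divisor that does not contain it. The same induction shows
that every Segre zeta function is a weighted average of Segre zeta functions of
complete intersections.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a field $k$ and nonzero forms $f_0,\dots,f_r\in k[x_0,\dots,x_n]$ of
positive degrees $d_0,\dots,d_r$, and let $I$ be the ideal they generate. For
each $N\ge n$ these forms cut out a subscheme
$\iota_N:Z_N\hookrightarrow \Pbb^N$. In~\cite{zeta}, Aluffi collected the Segre
classes of all these schemes in a single series $\zeta_I(t)\in\Zbb[[t]]$, the
{\em Segre zeta function\/} of $I$: if $H$ is the hyperplane class, then
\begin{equation}\label{eq:def}
\iota_{N*}s(Z_N,\Pbb^N)=\zeta_I(H)\cap[\Pbb^N]\qquad\text{for all $N\ge n$.}
\end{equation}
The purpose of this note is to give a simpler proof of his main result. (The
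complete statement is Theorem~\ref{thm:main} below.)

\begin{theorem*}[Aluffi]
The product $(1+d_0t)\cdots(1+d_rt)\,\zeta_I(t)$ is a polynomial with
nonnegative integer coefficients. Its lowest term has degree $\codim I$, and
its highest term is $d_0\cdots d_r\,t^{r+1}$.
\end{theorem*}

The proofs known to us go through vector bundles. In~\cite{zeta}, rationality
is derived from the behavior of `shadows' of classes in projective bundles
under rational maps; a quicker derivation, from a vanishing statement in
Fulton-MacPherson intersection theory, is outlined in~\cite[\S2]{zeta}. The
numerator is then studied by a separate argument, which uses the normal cone,
B\'ezout's theorem, and the positivity of Chern classes of globally generated
bundles. The generalizations due to Jorgenson~\cite{Jor}, Aluffi~\cite{Lor},
and Cid-Ruiz~\cite{mixed} are modeled on this proof.

We only use divisors. On the blow-up of $\Pbb^N$ along $Z_N$, the hypersurface
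$f_i=0$ pulls back to $E+D_i$, where $E$ is the exceptional divisor, and the
residual divisors $D_i$ have no common point. So, given any subvariety $V$ of
the blow-up, some $D_j$ does not contain $V$, and then
\begin{equation}\label{eq:key}
(1+d_jH)\,\frac{[V]}{1+E}=[V]+\frac{[D_j\cap V]}{1+E}\quad.
\end{equation}
Now repeat with each component of $D_j\cap V$. These components lie in $D_j$,
so the index~$j$ is never chosen again: this gives the denominator. Every cycle
that appears is effective: this gives the nonnegativity. Starting from the
whole blow-up instead of $E$ gives the leading term.

The idea of cutting by one divisor at a time comes from the intersection
algorithm of St\"uckrad and Vogel~\cite{SV}, which van Gastel~\cite{vG} related
to Segre classes. In that algorithm the divisors are generic members of a
single linear system. Our observation is that one may instead choose among the
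given divisors $D_i$, making a separate choice for each component. Then no
general position is needed, and the degrees may differ.

The standard facts we use are listed in~\S\ref{sec:tools}. The induction is
carried out in~\S\ref{sec:cut}, and the theorem is deduced in~\S\ref{sec:main},
where we also prove that $\zeta_I(t)$ exists; no result of~\cite{zeta} is
assumed. The argument gives a little more than the statement above: $\zeta_I(t)$
is a convex combination of zeta functions of complete intersections
(Corollary~\ref{cor:convex}). In~\S\ref{sec:ex} we compare it with earlier
arguments and work out an example.

\section{Divisors and Segre classes}\label{sec:tools}

Varieties are reduced and irreducible. We identify $A_*\Pbb^N$ with
$\Zbb[H]/(H^{N+1})$; the class of a subvariety of codimension $c$ is a positive
multiple of $H^c$. Pull-backs of $H$ are also denoted~$H$.

A Cartier divisor $D$ acts on the Chow group through $c_1(\cO(D))$, lowering
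dimensions by one; in particular, the operator $1+D$ is invertible. These
operators commute, are additive in $D$, and satisfy the projection formula. If
$D$ is effective and does not contain the subvariety $V$, then
$D\cdot[V]=[D\cap V]$ is an effective cycle, possibly zero, of codimension one
in $V$ (\cite[\S\S2.3, 2.5]{Ful}).

We need three basic properties of the Segre class $s(Z,Y)\in A_*Z$ of a closed
subscheme $\iota:Z\subsetneq Y$ of a variety. The first may serve as a
definition of $\iota_*s(Z,Y)$.
\begin{itemize}
\item[(S1)] If $\pi$ is the blow-up of $Y$ along $Z$ and $E$ is its exceptional
divisor, then $\iota_*s(Z,Y)=\pi_*\big([E]/(1+E)\big)$
(\cite[Corollary~4.2.2]{Ful}).
\item[(S2)] If $\rho:Y'\to Y$ is a flat morphism of varieties, then $s(Z,Y)$
pulls back to $s(\rho^{-1}(Z),Y')$ (\cite[Proposition~4.2(b)]{Ful}).
\item[(S3)] Each irreducible component of $Z$ appears in $s(Z,Y)$ with a
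positive coefficient, namely the corresponding Samuel multiplicity
(\cite[\S4.3 and Example~4.3.4]{Ful}).
\end{itemize}
Property (S2) will only be used to define $\zeta_I(t)$, and (S3) to locate its
lowest term.

\section{Cutting by residual divisors}\label{sec:cut}

Fix $N\ge n$, and let $\pi:B\to\Pbb^N$ be the blow-up along $Z_N$, with
exceptional divisor $E$. Thus $B$ is a variety and $\pi$ is proper and
birational.

Locally on $B$, the (dehomogenized) forms $f_i$ generate the ideal $(e)$ of
$E$. Writing $f_i=e\,g_i$ and cancelling $e$, we see that
$(g_0,\dots,g_r)=(1)$. The nonzero functions $g_i$ are therefore local
equations for effective Cartier divisors $D_i$, possibly empty, such that
\begin{equation}\label{eq:res}
E+D_i\sim d_iH\qquad\text{and}\qquad D_0\cap\cdots\cap D_r=\emptyset\quad.
\end{equation}

For a closed subscheme $V\subseteq B$, set
\[
\sigma(V):=\pi_*\left(\frac{[V]}{1+E}\right)\in A_*\Pbb^N\quad.
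\]
This class depends linearly on the cycle $[V]$.

\begin{lemma}\label{lem:cut}
Let $V\subseteq B$ be a subvariety of codimension $c$, and let
$T(V)=\{i\mid V\not\subseteq D_i\}$. Then $\sigma(V)$ is a linear combination,
with nonnegative integer coefficients, of the classes
\[
\frac{H^{c+|S|-1}}{\prod_{i\in S}(1+d_iH)}\quad,\qquad
\emptyset\ne S\subseteq T(V)\quad.
\]
\end{lemma}

\begin{proof}
We argue by induction on $\dim V$. By~\eqref{eq:res} we can pick $j\in T(V)$,
and $1+d_jH=(1+E)+D_j$ as operators. Applying both sides to $[V]/(1+E)$
gives~\eqref{eq:key}, and pushing forward gives
\begin{equation}\label{eq:rec}
\sigma(V)=\frac{\pi_*[V]}{1+d_jH}+\frac{\sigma(D_j\cap V)}{1+d_jH}\quad.
\end{equation}
Since $\pi_*[V]$ is a nonnegative integer multiple of $H^c$, the first summand
has the required form, with $S=\{j\}$. The second vanishes if $D_j\cap V$ is
empty, as is the case if $\dim V=0$. Otherwise, each component $W$ of
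$D_j\cap V$ has codimension $c+1$, and
$T(W)\subseteq T(V)\smallsetminus\{j\}$. By induction, $\sigma(D_j\cap V)$ is
then a nonnegative integer combination of classes
$H^{c+|S'|}/\prod_{i\in S'}(1+d_iH)$ with
$S'\subseteq T(V)\smallsetminus\{j\}$. Dividing such a class by $1+d_jH$ gives
the class in the statement for $S=S'\cup\{j\}$.
\end{proof}

\section{Rationality of the Segre zeta function}\label{sec:main}

We first check that~\eqref{eq:def} defines a series
(cf.~\cite[Lemma~5.2]{zeta}).

\begin{lemma}\label{lem:exists}
There is a unique $\zeta_I(t)\in\Zbb[[t]]$ satisfying~\eqref{eq:def}.
\end{lemma}

\begin{proof}
Let $s_N=\iota_{N*}s(Z_N,\Pbb^N)$. We must verify that $H^i$ has the same
coefficient in $s_N$ and in $s_{N+1}$ for $i\le N$. Let
$U\subseteq\Pbb^{N+1}$ be the complement of the point $(0:\cdots:0:1)$, and let
$\rho:U\to\Pbb^N$ be the projection from this point. Both $\rho$ and the
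inclusion of $U$ are flat, and $\rho^{-1}(Z_N)=Z_{N+1}\cap U$ as schemes.
By~(S2), and since flat pull-back commutes with push-forward,
$\rho^*s_N=s_{N+1}|_U$. The claim follows, because $\rho^*H^i=H^i|_U$ and
deleting a point does not affect Chow groups in positive dimension
(\cite[Propositions~1.7 and~1.8]{Ful}).
\end{proof}

From now on $S$ ranges over the nonempty subsets of $\{0,\dots,r\}$.

\begin{theorem}\label{thm:main}
Let $Q(t)=(1+d_0t)\cdots(1+d_rt)$ and $P(t)=Q(t)\,\zeta_I(t)$.
\begin{enumerate}
\item The series $P(t)$ is a polynomial. In fact, there are integers $m_S\ge0$
such that
\begin{equation}\label{eq:P}
P(t)=\sum_S m_S\,t^{|S|}\prod_{i\notin S}(1+d_it)\quad.
\end{equation}
\item The leading term of $P(t)$ is $d_0\cdots d_r\,t^{r+1}$.
\item The coefficient of $t^\ell$ in $P(t)$ is positive for
$\codim I\le \ell\le r+1$, and is zero otherwise.
\item There are unique relatively prime $P_I(t),Q_I(t)\in\Zbb[t]$ such that
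$Q_I(0)=1$ and $\zeta_I(t)=P_I(t)/Q_I(t)$, and $Q_I(t)$ divides $Q(t)$. In
particular, each pole of $\zeta_I(t)$ is $-1/d$, where $d$ is the degree of a
minimal generator of $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By (S1), $\zeta_I(H)=\sigma(E)$ in $A_*\Pbb^N$. Apply Lemma~\ref{lem:cut}
to the components of~$E$, for which $c=1$, and multiply by $Q(H)$. This shows
that~\eqref{eq:P} holds modulo $t^{N+1}$, for integers $m_S\ge 0$ that may
depend on $N$. Whatever these integers are, the right-hand side has degree
$\le r+1$. Since $N$ is arbitrarily large, $P(t)$ is a polynomial of degree
$\le r+1$. Now fix $N>\max(n,r)$; the congruence is then an equality.

(2) Since $[B]+[E]=(1+E)\cdot[B]$, we have $\sigma(B)+\sigma(E)=\pi_*[B]=1$.
Hence $Q(H)-P(H)=Q(H)\,\sigma(B)$. By Lemma~\ref{lem:cut} with $c=0$, this is a
combination of the polynomials $H^{|S|-1}\prod_{i\notin S}(1+d_iH)$, which have
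degree $r$. As $N\ge r+1$, it follows that $t^{r+1}$ has the same coefficient
in $P(t)$ as in $Q(t)$.

(3) As $N>n$, the scheme $Z_N$ is nonempty, of codimension $\codim I$. Its
Segre class is supported on $Z_N$, so by~(S3) the lowest term of $\zeta_I(t)$
has degree $\codim I$. The same holds for $P(t)$, since $Q(0)=1$. Each nonzero
summand in~\eqref{eq:P} has positive coefficients in degrees $|S|,\dots,r+1$
and no other terms, and the assertion follows.

(4) The factors $1+d_it$ are prime in the unique factorization domain
$\Zbb[t]$. Cancelling common factors in $P(t)/Q(t)$ gives $P_I(t)$ and
$Q_I(t)$; they are unique up to a common sign, which is fixed by $Q_I(0)=1$.
For the last assertion, take $f_0,\dots,f_r$ to be a minimal set of generators.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains all of~\cite[Theorem~5.8]{zeta}. The
denominator is called `monic' there; this has to be read as $Q_I(0)=1$, since
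for example $\zeta_{(x_0^2)}(t)=2t/(1+2t)$. The numerator is written there as
$N(t)+d_0\cdots d_r\,t^{r+1}$. By part~(3), $N(t)$ has degree exactly~$r$ and
lowest term of degree $\codim I$, except that it vanishes in the complete
intersection case $\codim I=r+1$.
\qede\end{remark}

By parts (2) and (3), the zeta function of a complete intersection of
hypersurfaces of degrees $d_i$, $i\in S$, is $\prod_{i\in S}d_it/(1+d_it)$.
Every Segre zeta function is an average of functions of this type.

\begin{corol}\label{cor:convex}
There are rational numbers $w_S\ge0$, with $\sum_S w_S=1$, such that
\[
\zeta_I(t)=\sum_S w_S\prod_{i\in S}\frac{d_it}{1+d_it}\quad.
\]
\end{corol}

\begin{proof}
Divide~\eqref{eq:P} by $Q(t)$, and let $w_S=m_S/\prod_{i\in S}d_i$. Comparing
coefficients of $t^{r+1}$ in~\eqref{eq:P} gives $\sum_S w_S=1$.
\end{proof}

The refinement of the theorem to reductions, \cite[Corollary~5.13]{zeta}, comes
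from the same proof. Recall that $J\subseteq I$ is a {\em reduction\/} of $I$
if $JI^m=I^{m+1}$ for some $m$.

\begin{corol}\label{cor:red}
Theorem~\ref{thm:main} and Corollary~\ref{cor:convex} still hold if
$f_0,\dots,f_r$ only generate a reduction $J$ of the homogeneous ideal $I$.
\end{corol}

\begin{proof}
The forms $f_i$ entered the argument only through~\eqref{eq:res}, and for this
it suffices that $J\cO_B=I\cO_B$. This equality follows from $JI^m=I^{m+1}$,
because $I\cO_B$ is invertible.
\end{proof}

\section{Comparisons and an example}\label{sec:ex}

\subsection{The argument with vector bundles}
The shortest proof we can assemble from the ideas in~\cite[\S\S2, 5]{zeta}
and~\cite{Lor} starts from the same facts about Segre classes as ours, and
continues as follows. By~\eqref{eq:res}, $\cO(E)$ is a subbundle of
$\bigoplus_i\cO(d_iH)$. The quotient $\cR$ is globally generated, of rank~$r$,
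and the Whitney formula gives $P(H)=\pi_*(c(\cR)\cap[E])$ and
$Q(H)-P(H)=\pi_*(c(\cR)\cap[B])$. One then quotes two theorems: Chern classes
vanish above the rank (\cite[Theorem~3.2]{Ful}), and Chern classes of globally
generated bundles are nonnegative (\cite[Example~12.1.7]{Ful}). The first
supplies the bound on the degree and the second supplies the nonnegativity, so
the substance of that proof lies in the quoted results.

Lemma~\ref{lem:cut} proves both conclusions directly. It replaces the
construction of higher Chern classes, the splitting principle, the Whitney
formula, and the positivity theorem by the single identity~\eqref{eq:rec}. Its
case $V=B$ also shows that the numerator $Q(t)-P(t)$ of $1-\zeta_I(t)$ has
nonnegative coefficients. Finer properties of this polynomial, such as
log-concavity, are proved in~\cite{Lor} and~\cite{mixed}; we do not recover
them.

\subsection{Earlier expansions}
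Expansions of the same shape as Corollary~\ref{cor:convex} were known in two
cases. If all $d_i$ equal $d$, the corollary says that
$\zeta_I(t)=\sum_j v_j\,t^j/(1+dt)^j$ with $v_j\ge0$. This follows from van
Gastel's formula \cite[Corollary~3.7]{vG}, the $v_j$ being the degrees of the
Vogel cycles; see~\cite[\S3]{CRint} for a recent account, and~\cite{tensored}
for a proof of rationality in this case. For monomial ideals, such an expansion
is obtained by triangulating the Newton region (\cite{poly},
\cite[\S6.2]{zeta}).

\subsection{Running the induction}
The integers $m_S$ depend on the choices made in the proof of
Lemma~\ref{lem:cut}, and can be computed by following that proof.

\begin{example}
Let $I=(x^2,xy^2)=x\cdot(x,y^2)$, so that $d_0=2$ and $d_1=3$, and let $N\ge2$.
The blow-up is given locally by the equation $xv=y^2u$, with $(u:v)\in\Pbb^1$,
and the residual divisors are $D_0=\{u=0\}$ and $D_1=\{v=0\}$. We have
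$[E]=[D_0]+4[F]$, where $F=\{x=y=0\}$: indeed, the equation of $E$ in the chart
$v=1$ is $uy^4=0$.

The component $D_0$ must be cut by $D_1$, which it does not meet. As $D_0$ maps
isomorphically onto a hyperplane, $\sigma(D_0)=H/(1+3H)$. The component $F$ has
$\pi_*[F]=0$, and we cut it by $D_0$. The intersection maps isomorphically onto
a linear space of codimension~$2$ and does not meet $D_1$, so
$\sigma(F)=H^2/((1+2H)(1+3H))$. Therefore
\[
\zeta_I(t)=\frac{t}{1+3t}+\frac{4t^2}{(1+2t)(1+3t)}
=\frac{t+6t^2}{(1+2t)(1+3t)}\quad.
\]
This is the average, with weights $\frac13$ and $\frac23$, of the zeta
functions of a cubic hypersurface and of a complete intersection of type
$(2,3)$.
\qede\end{example}

\end{document}
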